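\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Dh}{\widehat D}
\newcommand{\DT}{\mathsf{DT}}

\begin{document}

\title[Counting embedded points]{Counting embedded points \\ with and without Behrend weights}
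\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Bryan and Kool conjectured that the Behrend-weighted count of embedded points on a curve in a Calabi--Yau threefold agrees with the unweighted count, up to signs and one overall factor. We disprove this conjecture, with two examples on smooth quintic threefolds, and find the correct formula for reduced curves in projective threefolds. We then prove the conjecture for all curves invariant under a $\C^*$-action that scales the volume form with weight one. As a consequence, the Donaldson--Thomas and stable pair invariants of every local surface are signed Euler characteristics, and the Bryan--Kool product formula for local elliptic surfaces holds unconditionally.
\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

Let $Y$ be a Calabi--Yau threefold, and $\Hilb(Y)$ the Hilbert scheme of its proper subschemes of dimension at most one. A constructible subset of $\Hilb(Y)$ can be measured in two ways: by its topological Euler characteristic $e$, or by its Euler characteristic weighted with the Behrend function $\nu\colon\Hilb(Y)\to\Z$. The first is easier to compute, while the second gives Donaldson--Thomas invariants~\cite{Beh}. For the Hilbert schemes of points, the answers are due to Cheah~\cite{Ch} and to Behrend and Fantechi~\cite{BF}:
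\[\sum_{n\geq 0}e(\Hilb^n(Y))\,p^n=M(p)^{e(Y)}=\sum_{n\geq 0}(-p)^n\int_{\Hilb^n(Y)}\nu\,de,\]
where $M(p)=\prod_{m>0}(1-p^m)^{-m}$. Here the weights only change the sign of the variable.

Bryan and Kool~\cite{BK} conjectured that the same thing happens when the points are added to a fixed Cohen--Macaulay curve. They needed this to turn their computation of Euler characteristics on local elliptic surfaces into a formula for Donaldson--Thomas invariants. The conjecture has served as a hypothesis for the same purpose on $K3\times E$~\cite{Bry} and on CHL threefolds~\cite{BO}.

We settle both the conjecture and the formula it was made for. In Section~2, we recall the statement as Conjecture~\ref{conj}, and use wall-crossing to factor out the contribution of the points of $Y$. What remains can be computed exactly for reduced curves (Theorem~\ref{thm:reduced}). The conjecture turns out to be false: it fails for two incident lines on a quintic (Theorem~\ref{thm:lines}), and also for a double line (Theorem~\ref{thm:double}), whose support is smooth. In Section~3, we show that it is nevertheless true, with no condition on the singularities, for curves invariant under a $\C^*$-action of weight one on the volume form (Theorem~\ref{thm:equivariant}). The total space of the canonical bundle of a surface always has such an action. This leads to Theorem~\ref{thm:surfaces}, which removes the Behrend function from the Donaldson--Thomas theory of curves in all local surfaces, and to the unconditional formula for local elliptic surfaces in Corollary~\ref{cor:elliptic}.

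The compact threefolds of~\cite{Bry, BO} have no such action, and we do not decide whether the conjecture holds for all the curves considered there.

\medskip

\noindent{\bf Notation} \ We work over $\C$. A {\em Calabi--Yau threefold} is a smooth quasi-projective threefold $Y$ with a nowhere vanishing algebraic three-form $\Omega$. When we call it {\em projective}, we also require $H^1(\OO_Y)=0$. Curves are proper and Cohen--Macaulay. The Behrend function of a scheme or stack $X$ is $\nu_X$, and $\nu$ without a subscript always refers to $\Hilb(Y)$. If $f\colon X\to X'$ is smooth of relative dimension $d$, then $\nu_X=(-1)^df^*\nu_{X'}$. If $X$ is the critical locus of a function on a smooth variety $U$, then
\begin{equation}\label{eq:milnor}\nu_X(x)=(-1)^{\dim U}(1-e(\Phi_x)),\end{equation}
where $\Phi_x$ is the Milnor fibre at $x$; see~\cite{Beh}. We write $\ext^i=\dim\Ext^i$.

\section{Embedded points: wall-crossing}

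\subsection{The setup and the conjecture}

Given a curve $C\subset Y$, let
\[\Hilb^n(Y,C)\subset\Hilb(Y)\]
be the closed set of subschemes $Z\supset C$ such that $I_C/I_Z$ has length $n$. Consider the generating functions
\[\Dh_C(p)=\sum_{n\geq 0}e(\Hilb^n(Y,C))\,p^n,\qquad D_C(p)=\sum_{n\geq0}(-p)^n\int_{\Hilb^n(Y,C)}\nu\,de.\]
A reduced curve has {\em locally toric singularities} if it is formally locally a union of one, two or three coordinate axes in $\C^3$.

\begin{conjecture}[Bryan--Kool {\cite[Conjecture 21]{BK}}]\label{conj} If $C_{\rm red}$ has locally toric singularities, then $D_C(p)=\nu(C)\Dh_C(p)$. In other words, for all $n$,
\[\int_{\Hilb^n(Y,C)}\nu\,de=(-1)^n\,\nu(C)\,e(\Hilb^n(Y,C)).\]
\end{conjecture}

For torus-invariant curves in toric threefolds, this follows from~\cite{MNOP, BF}. For smooth curves, it follows from~\cite{PT2, Ric}. The stronger pointwise statement $\nu(Z)=(-1)^n\nu(C)$ was disproved by Jelisiejew, Kool and Schmiermann~\cite{JKS}. In their examples $C$ is empty, a case in which Conjecture~\ref{conj} is true.

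\subsection{Factoring out the points}

For the rest of this section, $Y$ is projective. Recall that a stable pair~\cite{PT1} is a section $s\colon\OO_Y\to F$ of a pure one-dimensional sheaf, with zero-dimensional cokernel. Inside their moduli space $P$, let $P^n(C)$ be the locus where $s$ has image $\OO_C$ and cokernel of length $n$. For such a pair, $F$ is an $\OO_C$-module. Let $\MM$ be the stack of coherent sheaves on $Y$. We will use three known results.

The first is the DT/PT correspondence for a fixed curve:
\begin{align}
\label{eq:ST}\Dh_C(p)&=M(p)^{e(Y)}\sum_{n\geq0}e(P^n(C))\,p^n,\\
\label{eq:BR}D_C(p)&=M(p)^{e(Y)}\sum_{n\geq 0}(-p)^n\int_{P^n(C)}\nu_P\,de.
\end{align}
Here~\eqref{eq:ST} is due to Stoppa and Thomas~\cite{ST}, and~\eqref{eq:BR} is the local correspondence of Beentjes and Ricolfi~\cite{BR} for the sheaf $I_C$; see also~\cite{Ob}.

The second is Bridgeland's comparison of Behrend functions~\cite[Theorem 3.1]{Bri}:
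\begin{equation}\label{eq:bri}\nu(Z)=(-1)^{\chi(\OO_Z)}\nu_\MM(\OO_Z),\qquad \nu_P(F,s)=(-1)^{\chi(F)}\nu_\MM(F).\end{equation}
Substituting into~\eqref{eq:BR}, we get
\begin{equation}\label{eq:factor}D_C(p)=(-1)^{\chi(\OO_C)}M(p)^{e(Y)}\sum_{n\geq0}p^n\int_{P^n(C)}\nu_\MM(F)\,de.\end{equation}

The third consists of the identities of Joyce and Song~\cite[Theorem 5.11]{JS}. For sheaves $E_1,E_2$ of dimension at most one, the Euler pairing vanishes, and the first identity reads
\begin{equation}\label{eq:JS1}\nu_\MM(E_1\oplus E_2)=\nu_\MM(E_1)\,\nu_\MM(E_2).\end{equation}
If moreover $\Ext^1(E_1,E_2)=0$, then the second reads
\begin{equation}\label{eq:JS2}\int_{\P\Ext^1(E_2,E_1)}\nu_\MM(E)\,de=\ext^1(E_2,E_1)\,\nu_\MM(E_1\oplus E_2),\end{equation}
where $E$ is the middle term of the extension.

We also need invariance under twisting, an idea that goes back to Pandharipande and Thomas~\cite{PT2}.

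\begin{lemma}\label{lem:twist} If $F$ is a coherent sheaf and $\mathcal L$ a line bundle on a curve $C\subset Y$, then $\nu_\MM(F\otimes\mathcal L)=\nu_\MM(F)$.
\end{lemma}
\begin{proof} Since $H^2(C,I_C^k/I_C^{k+1})=0$ for all $k$, the bundle $\mathcal L$ extends to the formal completion of $Y$ along $C$. A deformation of $F$ over an Artinian base is annihilated by a power of $I_C$. So tensoring with the extension identifies the deformation functors, and the automorphism groups, of $F$ and $F\otimes\mathcal L$.

Take smooth charts of $\MM$ at these two points, of the minimal relative dimension $\dim\Aut(F)$. Their completed local rings are hulls of the deformation functors, hence are isomorphic. By Artin approximation the charts have a common \'etale neighbourhood, so their Behrend functions agree at the given points.
\end{proof}

\subsection{Reduced curves}\label{sec:reduced}

Let $C$ be reduced, with locally toric singularities. A point of $P^n(C)$ is the same as a fractional ideal $F\supset\OO_C$ with $F/\OO_C$ of length $n$. We describe these locally.

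At a point $x$ with $r\leq 3$ branches, the completed local ring is
\[R=\C\cdot 1+\mm\ \subset\ \tilde R=\prod_{i=1}^r\C[[u_i]],\qquad \mm=\prod_{i=1}^ru_i\C[[u_i]].\]
For a fractional ideal $F\supset R$, we have $F\tilde R=u^{-a}\tilde R$ for some $a\in\N^r$, and $\mm F=\mm u^{-a}\tilde R$. So $F$ is determined by $a$ and the subspace
\[V=F/\mm F\ \subset\ u^{-a}\tilde R/\mm u^{-a}\tilde R=\C^r.\]
The subspaces that occur are those which lie in no coordinate hyperplane, and contain the image $v_a$ of $1$. The $i$th coordinate of $v_a$ is $1$ if $a_i=0$, and $0$ otherwise. The length of $F/R$ is $\sum_i a_i+\dim V-1$.

Call the $(\C^*)^r$-orbit of $V$ the {\em type} of $F$ at $x$. At a singular point there are finitely many types, and we attach a series $z$ to each as follows.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
r & V & z\\ \hline
2,3 & \text{a line} & 1\\
2,3 & \C^r & p^{r-1}/(1-p)^r\\
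3 & \text{a plane containing a coordinate axis (three types)} & p/(1-p)\\
3 & \text{a plane containing no coordinate axis} & -p
\end{array}\]

Let $\tau=(\tau_x)$ be a choice of type at each singular point of $C$. Two fractional ideals of type $\tau$ differ at each point by an invertible element of the total ring of fractions, so globally they differ by a line bundle. By Lemma~\ref{lem:twist}, the integer
\[b_\tau=(-1)^{\chi(\OO_C)}\nu_\MM(F),\qquad F \text{ of type }\tau,\]
is well defined. For the type of $\OO_C$ itself, it equals $\nu(C)$.

\begin{theorem}\label{thm:reduced} Let $C$ be a reduced curve with locally toric singularities in a projective Calabi--Yau threefold, and $C^{\rm sm}$ its smooth locus. Then
\[D_C(p)=M(p)^{e(Y)}(1-p)^{-e(C^{\rm sm})}\sum_\tau b_\tau\prod_{x\in C\setminus C^{\rm sm}}z_{\tau_x}.\]
The series $\Dh_C(p)$ is given by the same formula, with every $b_\tau$ replaced by $1$.
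\end{theorem}
\begin{proof} By~\eqref{eq:ST} and~\eqref{eq:factor}, it suffices to compute the Euler characteristics of the loci of type $\tau$ in $P^n(C)$. Stratifying by the support of $F/\OO_C$ writes their generating function as a product of local contributions. At a smooth point there is one $F$ of each length, so the smooth locus contributes $(1-p)^{-e(C^{\rm sm})}$. We check that a singular point contributes $z_{\tau_x}$.

Suppose that $V$ is a line, or a plane containing no axis. If some $a_i>0$, then rescaling the $i$th coordinate is a free $\C^*$-action on the set of allowed $V$, so this set has Euler characteristic zero. For $a=0$, there is one allowed line, with length $0$. The allowed planes for $a=0$ are $\sum\lambda_iv_i=0$ with $\sum\lambda_i=0$ and all $\lambda_i\neq0$. They form a projective line minus three points, and have length $1$. This gives the first and last rows of the table.

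The subspace $V=\C^r$ is allowed for every $a$, which gives the second row.

Finally, let $V$ be the plane $\lambda_1v_1+\lambda_2v_2=0$, with $\lambda_1\lambda_2\neq0$. If $a_1>0$ or $a_2>0$, there is again a free $\C^*$-action. If $a_1=a_2=0$, there is one allowed plane for each $a_3\geq 0$, with length $a_3+1$. This gives the third row.
\end{proof}

For a nodal curve, a type is a subset $\Sigma$ of the nodes. It is represented by the structure sheaf of the partial normalisation of $C$ at $\Sigma$. Since the powers of $p/(1-p)^2$ are linearly independent, we obtain

\begin{corollary} Conjecture~\ref{conj} holds for a reduced curve $C\subset Y$ whose singularities are $\delta$ nodes if and only if
\[\sum_{|\Sigma|=j}b_\Sigma=\binom{\delta}{j}\nu(C)\qquad\text{for }j=1,\ldots,\delta.\]
\end{corollary}

\begin{example}\rm Let $C=C_1\cup C_2$ be a union of two smooth curves meeting in a single node $x$. Then $\chi(\OO_C)=\chi(\OO_{C_1})+\chi(\OO_{C_2})-1$, so~\eqref{eq:bri} and~\eqref{eq:JS1} give $b_{\{x\}}=-\nu(C_1)\nu(C_2)$. Hence
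\begin{equation}\label{eq:two}D_C(p)=M(p)^{e(Y)}(1-p)^{-2\chi(\OO_C)}\left(\nu(C)-\nu(C_1)\nu(C_2)\frac{p}{(1-p)^2}\right),\end{equation}
and the conjecture holds for $C$ precisely when $\nu(C)=-\nu(C_1)\nu(C_2)$.
\end{example}

\subsection{Two lines on a quintic}

By the last example, we get a counterexample as soon as $C_1$, $C_2$ and their union are all infinitesimally rigid.

\begin{theorem}\label{thm:lines} Let $C\subset\P^4$ be a union of two distinct incident lines, and $Y$ a general quintic containing $C$. Then $Y$ is smooth, $\nu(C)=1$, and
\[e(\Hilb^1(Y,C))=-197,\qquad\int_{\Hilb^1(Y,C)}\nu\,de=199.\]
In particular, Conjecture~\ref{conj} is false.
\end{theorem}
\begin{proof} Use coordinates $x,y,z,u,v$, with $C=\{xy=u=v=0\}$. A quintic containing $C$ has the form $xyc+uA+vB$, with $c$ a cubic and $A,B$ quartics. The tangent space to $\Hilb(Y)$ at $C$ is the kernel of
\[(c,A,B)\colon H^0(\OO_C(2))\oplus H^0(\OO_C(1))^{\oplus 2}\to H^0(\OO_C(5)),\]
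a map between spaces of dimension $11$. The tangent space at the line $C_1=\{y=u=v=0\}$ is the kernel of
\[(xc,A,B)\colon H^0(\OO_{C_1}(1))^{\oplus3}\to H^0(\OO_{C_1}(5)),\]
a map between spaces of dimension $6$, and similarly for $C_2$.

We claim that all three maps are isomorphisms for general $Y$. It is enough to check this for
\[c=z^3,\qquad A=x^4+y^2z^2+z^4,\qquad B=y^4+x^2z^2+z^4.\]
On $C$, the first summand gives all quintics divisible by $z^3$. Modulo these, the linear multiples of $A$ and $B$ give the six remaining monomials $x^5$, $y^3z^2$, $x^4z$, $y^5$, $x^3z^2$, $y^4z$. On $C_1$, the three quartics are $xz^3$, $x^4+z^4$ and $x^2z^2+z^4$, and their linear multiples span all binary quintics. The case of $C_2$ is symmetric.

Surjectivity shows that the three quartics have no common zero on either line, so $Y$ is smooth along $C$. It is smooth elsewhere by Bertini's theorem. Injectivity shows that $C$, $C_1$ and $C_2$ are reduced isolated points of $\Hilb(Y)$, so $\nu=1$ at each. As $e(Y)=-200$ and $\chi(\OO_C)=1$, Theorem~\ref{thm:reduced} and~\eqref{eq:two} give
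\begin{align*}
\Dh_C(p)&=\frac{M(p)^{-200}}{(1-p)^2}\left(1+\frac p{(1-p)^2}\right)=1-197p+\cdots,\\
D_C(p)&=\frac{M(p)^{-200}}{(1-p)^2}\left(1-\frac p{(1-p)^2}\right)=1-199p+\cdots.\qedhere
\end{align*}
\end{proof}

\subsection{A double line on a quintic}\label{sec:double}

One might hope to save the conjecture by asking $C_{\rm red}$ to be smooth. This does not work either. Let $L=\{x_2=x_3=x_4=0\}\subset\P^4$, put $\rho=x_1x_2-x_0x_3$, and let $C$ be the double structure on $L$ with ideal
\[J=(x_4,\rho)+(x_2,x_3)^2.\]
The map $(x_0:x_1:\epsilon x_0:\epsilon x_1:0)$ identifies $C$ with $L\times\Spec\C[\epsilon]/\epsilon^2$. In particular $\chi(\OO_C)=2$, and there is an exact sequence
\begin{equation}\label{eq:double}0\to\OO_L\to\OO_C\to\OO_L\to0.\end{equation}

\begin{theorem}\label{thm:double} Let $Y$ be a general quintic containing this double line $C$. Then $Y$ is smooth, $\nu(C)=1$, and
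\[e(\Hilb^1(Y,C))=-198,\qquad\int_{\Hilb^1(Y,C)}\nu\,de=192.\]
\end{theorem}
\begin{proof} Where $x_0\neq0$, the ideal $J$ is generated by $x_4,\rho,x_2^2$, and where $x_1\neq0$ by $x_4,\rho,x_3^2$. So $C$ is a local complete intersection. The functions $(x_2/x_0)^2$ and $(x_3/x_1)^2$ agree modulo $JI_L$, and define a section $\kappa$ of $J/JI_L$. Thus
\[J/JI_L=\OO_L(-1)\,x_4\oplus\OO_L(-2)\,\rho\oplus\OO_L\,\kappa.\]
The equation of $Y$ has class $Ax_4+c\rho+h\kappa$, for binary forms $A,c,h$ of degrees $4,3,5$. For general $Y$, the forms $A$ and $c$ are coprime, and the map
\begin{equation}\label{eq:inj}(A,c,h)\colon H^0(\OO_L(1))\oplus H^0(\OO_L(2))\oplus\C\to H^0(\OO_L(5))\end{equation}
is injective. Indeed, both conditions are open, and they hold for the quintic $x_1^4x_4+x_0^3\rho+x_1^3x_2^2$, which has $(A,c,h)=(x_1^4,x_0^3,x_0^2x_1^3)$.

The derivatives of the equation normal to $L$ are $(x_1c,-x_0c,A)$. They have no common zero, so $Y$ is smooth along $L$, and elsewhere by Bertini's theorem. The kernel of~\eqref{eq:inj} is $H^0(N_{C/Y}|_L)$. Tensoring~\eqref{eq:double} with the bundle $N_{C/Y}$, we find $H^0(N_{C/Y})=0$. Hence $\nu(C)=1$.

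Next we compute $\nu(L)$. The bundle $N_{L/Y}\subset\OO_L(1)^{\oplus3}$ has degree $-2$ and a nowhere vanishing section $\sigma=(x_0,x_1,0)$. So $N_{L/Y}\cong\OO_L\oplus\OO_L(-2)$, and $\sigma$ spans the tangent space to $\Hilb(Y)$ at $L$. An extension of $\sigma$ to second order would have the form
\[x_2=\epsilon x_0+\epsilon^2l_2,\qquad x_3=\epsilon x_1+\epsilon^2l_3,\qquad x_4=\epsilon^2l_4,\]
with linear forms $l_i$ satisfying $Al_4+c(x_1l_2-x_0l_3)+h=0$. This contradicts the injectivity of~\eqref{eq:inj}. Therefore $\Hilb(Y)$ is $\Spec\C[\epsilon]/\epsilon^2$ near $L$, the critical locus of $\epsilon^3$, and $\nu(L)=2$ by~\eqref{eq:milnor}. By~\eqref{eq:bri} and Lemma~\ref{lem:twist},
\[\nu_\MM(\OO_L)=\nu_\MM(\OO_L(1))=-2.\]

Since $C$ is Gorenstein, for each point $x\in L$ there is a unique pair $(F_x,s)\in P^1(C)$ with cokernel $\OO_x$. Thus $e(P^1(C))=2$. The sheaf $F_x$ is the push-out of~\eqref{eq:double} along $\OO_L\to\OO_L(x)$. It is therefore an extension of $\OO_L$ by $\OO_L(1)$, whose class is $\sigma$ times the equation of $x$. The local-to-global spectral sequence gives
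\begin{align*}
\Ext^1(\OO_L,\OO_L(1))&=H^0(N_{L/Y}(1))=\sigma\cdot H^0(\OO_L(1)),\\
\Ext^1(\OO_L(1),\OO_L)&=H^0(N_{L/Y}(-1))=0.
\end{align*}
So $x\mapsto F_x$ identifies $L$ with $\P\Ext^1(\OO_L,\OO_L(1))$. By~\eqref{eq:JS1} and~\eqref{eq:JS2},
\[\int_{P^1(C)}\nu_\MM(F)\,de=2\cdot(-2)^2=8.\]
By~\eqref{eq:ST} and~\eqref{eq:factor}, the coefficient of $p$ is $-200+2$ in $\Dh_C(p)$, and $-200+8$ in $D_C(p)$.
\end{proof}

\section{Embedded points: torus actions}

\subsection{Fixed points and parity}

From now on, $Y$ need not be projective. Suppose that $T=\C^*$ acts on $Y$, with $t^*\Omega=t^w\Omega$. We call $w$ the {\em weight} of the action. Let $H$ be either the Hilbert scheme or the space of stable pairs with proper support, with fixed numerical invariants. A point $x\in H$ is given by a map $\OO_Y\to F$, and if $x$ is $T$-fixed, then $F$ is canonically equivariant.

\begin{theorem}\label{thm:fixed} Let $x\in H$ be a $T$-fixed point, not necessarily isolated. If $w=\pm1$, then
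\[\nu_H(x)=(-1)^{\dim T_xH}.\]
If $|w|$ is a power of a prime $\ell$, then the same equality holds modulo $\ell$.
\end{theorem}

The proof is postponed to Section~\ref{sec:proof}. For $w=0$ and isolated fixed points, the corresponding statement is a theorem of Behrend and Fantechi~\cite{BF}. The idea that an action of weight one reduces the Behrend function to a sign is not new: it is used by Jiang and Thomas~\cite{JT} for cotangent-type cones, and by Maulik and Thomas~\cite{MT} for $K3\times\C$. Monodromy is also used to study the Behrend function of $\Hilb^n(\C^3)$ in~\cite{Jia}.

To apply the theorem, we need to know the sign. Choose a smooth projective $T$-equivariant compactification $\bar Y$, and let $I=[\OO_{\bar Y}\to F]$, with $\OO_{\bar Y}$ in degree zero. Then $T_xH=\Ext^1(I,I)_0$, and the only other non-zero traceless Ext group is the obstruction space $\Ext^2(I,I)_0$; see~\cite{PT1, HT}. The complex $R\mathcal Hom(I,I)_0$ is supported on the support of $F$, which lies in $Y$. So $\Omega$ gives a perfect Serre duality pairing
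\begin{equation}\label{eq:serre}\Ext^1(I,I)_0\otimes\Ext^2(I,I)_0\to\C.\end{equation}
At a fixed point, this pairing is homogeneous of weight $\pm w$.

For equivariant sheaves $A,B$ on $\bar Y$, let $\chi_T(A,B)\in\Z[t^{\pm1}]$ be the character of $\sum_i(-1)^i\Ext^i(A,B)$. For a Laurent polynomial $Q$, write $\partial Q$ for the class of $Q'(1)$ in $\Z/2$. Finally, set
\[\varepsilon(A)=\partial\chi_T(A,A).\]

\begin{proposition}\label{prop:parity} Suppose that $w$ is odd. On equivariant sheaves of dimension at most one with proper support in $Y$, the function $\varepsilon$ is additive in exact sequences, and it vanishes on zero-dimensional sheaves. At every fixed point $x\in H$,
\[\dim T_xH\equiv\chi(F)+\varepsilon(F)\pmod 2.\]
\end{proposition}
\begin{proof} For any odd $k$,
\begin{equation}\label{eq:der}\partial\bigl(Q(t)-t^kQ(t^{-1})\bigr)\equiv 2Q'(1)-kQ(1)\equiv Q(1)\pmod2.\end{equation}
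If one of $A,B$ has proper support in $Y$, Serre duality gives
\[\chi_T(B,A)(t)=-t^{\pm w}\chi_T(A,B)(t^{-1}).\]
Hence by~\eqref{eq:der},
\begin{equation}\label{eq:cross}\partial\bigl(\chi_T(A,B)+\chi_T(B,A)\bigr)\equiv\chi(A,B)\pmod 2.\end{equation}
When both sheaves have dimension at most one, the right hand side vanishes by Riemann--Roch. This proves additivity.

An equivariant zero-dimensional sheaf is filtered by skyscrapers at fixed points, twisted by characters. For such a skyscraper $A$, the Koszul resolution gives $\chi_T(A,A)=\prod_{i=1}^3(1-t^{a_i})$, where the $a_i$ are the tangent weights. The derivative at $t=1$ is zero.

For the last claim, let $Q$ be the character of $T_xH$. By~\eqref{eq:serre} and the relation $[I]=[\OO]-[F]$,
\begin{align*}
Q(t)-t^{\pm w}Q(t^{-1})&=\chi_T(\OO,\OO)-\chi_T(I,I)\\
&=\chi_T(\OO,F)+\chi_T(F,\OO)-\chi_T(F,F).
\end{align*}
Now apply $\partial$, using~\eqref{eq:der} and~\eqref{eq:cross}.
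\end{proof}

\begin{theorem}\label{thm:equivariant} Let $C\subset Y$ be a $T$-invariant curve, with arbitrary singularities. If $w=\pm1$, then
\[D_C(p)=\nu(C)\Dh_C(p).\]
If $|w|$ is a power of a prime $\ell$, then this equality holds modulo $\ell$.
\end{theorem}
\begin{proof} The set $\Hilb^n(Y,C)$ and the function $\nu$ are $T$-invariant. Non-trivial orbits have Euler characteristic zero, so both sides may be computed on the fixed locus. Let $Z$ be a fixed point. If $w$ is odd, then Proposition~\ref{prop:parity} gives $\varepsilon(\OO_Z)=\varepsilon(\OO_C)$, and so
\[\dim T_Z\Hilb(Y)\equiv\dim T_C\Hilb(Y)+n\pmod2.\]
By Theorem~\ref{thm:fixed}, $\nu(Z)=(-1)^n\nu(C)$, exactly or modulo $\ell$ as the case may be. If $\ell=2$, the congruence holds because $\nu(Z)$ and $\nu(C)$ are both odd.
\end{proof}

\begin{remark}\rm The congruence need not be an equality. For the double line of Section~\ref{sec:double}, the integral of $\nu+\nu(C)$ over $\Hilb^1(Y,C)$ is $-6$. Points away from $L$ contribute zero, so by the argument of Lemma~\ref{lem:twist}, this number depends only on the formal neighbourhood of $L$. We saw that $L$ is a $(0,-2)$-curve of width two. By~\cite[Section 5]{Rei}, its neighbourhood is that of the curve $u=v=0$ in the threefold glued from two copies of $\C^3$ by
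\[(z',u',v')=(z^{-1},\,u,\,z^2v+zu^2).\]
Giving $z,u,v$ the weights $0,1,2$ defines an action of weight three that preserves the double curve. So Conjecture~\ref{conj} fails for an invariant curve in weight three.
\end{remark}

\subsection{Local surfaces}

Let $S$ be a smooth projective surface, and $Y=\Tot(K_S)$. Scaling the fibres is an action of weight $\pm1$ on the tautological volume form. Identify $H_2(Y,\Z)$ with $H_2(S,\Z)$.

\begin{theorem}\label{thm:surfaces} Let $H$ be the Hilbert scheme, or the space of stable pairs, of $Y=\Tot(K_S)$ with curve class $\beta$ and holomorphic Euler characteristic $n$. Then $\nu_H=(-1)^{n+\beta^2}$ on the whole $T$-fixed locus, and
\[\int_H\nu_H\,de=(-1)^{n+\beta^2}e(H).\]
\end{theorem}
\begin{proof} Let $F$ be the sheaf at a fixed point. Its support is proper and invariant, so lies in the zero section $i\colon S\to Y$. Filter $F$ by powers of the ideal of $S$, and split the graded pieces into weight spaces. Up to characters, this gives sheaves $i_*G_j$, with $G_j$ of rank zero on $S$ and $\sum_jc_1(G_j)=\beta$. The normal bundle of $S$ is $K_S$, with weight $\pm1$, so
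\[\chi_T(i_*G_j,i_*G_j)=\chi_S(G_j,G_j)-t^{\pm1}\chi_S(G_j,G_j\otimes K_S).\]
By Riemann--Roch, $\chi_S(G_j,G_j\otimes K_S)=-c_1(G_j)^2$. Additivity of $\varepsilon$ gives
\[\varepsilon(F)\equiv\sum_jc_1(G_j)^2\equiv\beta^2\pmod2.\]
The first claim follows from Proposition~\ref{prop:parity} and Theorem~\ref{thm:fixed}, and the second by restricting to the fixed locus.
\end{proof}

\subsection{Local elliptic surfaces}

Now let $S\to B$ be a non-trivial elliptic surface with a section, all of whose singular fibres are irreducible nodal curves. Write $B$ also for the class of the section, and $\mathsf f$ for the class of a fibre. Let $\DT_{\beta,n}$ be the weighted Euler characteristic of the Hilbert scheme of $\Tot(K_S)$ with invariants $(\beta,n)$, and put $M(p,q)=\prod_{m>0}(1-p^mq)^{-m}$. Bryan and Kool obtained the following formulae under the assumption that Conjecture~\ref{conj} holds~\cite[Theorem 3]{BK}.

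\begin{corollary}\label{cor:elliptic} We have
\begin{align*}
\sum_{d\geq 0}\sum_{n\in\Z}\DT_{B+d\mathsf f,n}\,(-p)^nq^d={}&(-1)^{\chi(\OO_S)}\left(M(p)\prod_{d>0}\frac{M(p,q^d)}{1-q^d}\right)^{e(S)}\\
&\times\left(\frac1{p^{1/2}-p^{-1/2}}\prod_{d>0}\frac{1-q^d}{(1-pq^d)(1-p^{-1}q^d)}\right)^{e(B)}
\end{align*}
and
\[\sum_{d\geq 0}\sum_{n\in\Z}\DT_{d\mathsf f,n}\,(-p)^nq^d=\left(M(p)\prod_{d>0}M(p,q^d)\right)^{e(S)}\prod_{d>0}(1-q^d)^{-e(B)}.\]
\end{corollary}
\begin{proof} Without the factor $(-1)^{\chi(\OO_S)}$, the right hand sides are the generating functions, in $p$ and $q$, of the unweighted Euler characteristics. This is~\cite[Theorem 1]{BK}, which does not depend on the conjecture. Since $(B+d\mathsf f)^2=2d-\chi(\OO_S)$ and $\mathsf f^2=0$, the result follows from Theorem~\ref{thm:surfaces}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{sec:proof}

We first show that, when the weight is non-zero, the symmetric obstruction theory of $H$ integrates to a homogeneous potential.

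\begin{proposition}\label{prop:potential} Suppose that $w\neq0$, and let $x\in H$ be fixed. There is a smooth affine $T$-variety $U$ of dimension $\dim T_xH$, containing an invariant neighbourhood of $x$ in $H$ as a closed invariant subscheme, and a function $f$ on $U$ of weight $\pm w$, such that $H$ is the critical scheme of $f$ near $x$.
\end{proposition}
\begin{proof} The scheme $H$ is quasi-projective with a linearised ample line bundle, so $x$ has an invariant affine neighbourhood. Embed it in a representation of $T$. Cut the representation down by a maximal set of homogeneous elements of the ideal having independent differentials at $x$, and shrink to an invariant affine neighbourhood of $x$. This gives $U$, with $T_xU=T_xH$. Let $J\subset\mm\subset\OO(U)$ be the ideals of $H$ and of $x$, and write $\Omega^i_U$ for the module of $i$-forms on $U$.

The obstruction theory of $H$ constructed in~\cite{PT1, HT} is symmetric with respect to Serre duality; see~\cite{BF} for the case where the canonical bundle is only trivialised near the support. It is also $T$-equivariant~\cite{Ric2}. At $x$ it provides an equivariant surjection $\Ext^2(I,I)_0^*\to J/\mm J$. Composing with the isomorphism given by~\eqref{eq:serre}, we get a surjection $T_xU\to J/\mm J$. We regard it as an element
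\[\bar\omega\in J\Omega^1_U/\mm J\Omega^1_U,\]
which is homogeneous of weight $k=\pm w$.

By~\cite[Proposition 3.14]{Beh} and its proof, in an embedding of minimal dimension a symmetric obstruction theory is locally the one defined by an almost closed one-form. Thus near $x$, the element $\bar\omega$ lifts to a one-form $\omega$ with
\begin{equation}\label{eq:ac}\omega\in J\Omega^1_U,\qquad d\omega\in J\Omega^2_U.\end{equation}
These conditions are preserved when $\omega$ is multiplied by a function. Clearing denominators with a function equal to $1$ at $x$, we may assume that they hold on all of $U$. They define a $T$-invariant vector space of forms. We may therefore replace $\omega$ by its component of weight $k$, which still lifts $\bar\omega$.

Let $\xi$ be the vector field generating the action, and put $f=\iota_\xi\omega$, a function of weight $k$. Cartan's formula gives
\[df=k\omega-\iota_\xi d\omega.\]
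Since $\xi$ vanishes at $x$, the last term lies in $\mm J\Omega^1_U$ by~\eqref{eq:ac}. So $df$ lies in $J\Omega^1_U$ and lifts $k\bar\omega$. As $k\neq0$, the partial derivatives of $f$ span $J/\mm J$. By Nakayama's lemma, they generate $J$ near $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}] Take $U$ and $f$ as in Proposition~\ref{prop:potential}, with $f$ of weight $k=\pm w$. If $f$ vanishes identically near $x$, then $H$ is smooth there and there is nothing to prove. Otherwise, by~\eqref{eq:milnor}, we must show that $e(\Phi_x)$ is zero, or is divisible by $\ell$.

Choose homogeneous local coordinates $z$ centred at $x$. The circle $S^1\subset T$ acts linearly in these coordinates, preserves the small balls around $x$, and satisfies
\[f(e^{i\theta}\cdot z)=e^{ik\theta}f(z).\]
Letting $\theta$ run from $0$ to $2\pi/k$ carries the Milnor fibre once around the origin. So the monodromy $\mu$ of $\Phi_x$ is the action of $e^{2\pi i/k}$, and $\mu^{|k|}$ is the identity.

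By A'Campo's theorem~\cite{AC}, at any critical point of a non-constant holomorphic function, isolated or not, the Lefschetz number of the monodromy vanishes:
\[\sum_i(-1)^i\operatorname{tr}\bigl(\mu\mid H^i(\Phi_x,\mathbb Q)\bigr)=0.\]
If $|k|=1$, the left hand side is $e(\Phi_x)$. If $|k|$ is a power of $\ell$, each trace is an integer which is a sum of $|k|$th roots of unity. Every such root is congruent to $1$ modulo the prime above $\ell$ in the cyclotomic ring. The trace is therefore congruent to $\dim H^i(\Phi_x,\mathbb Q)$ modulo $\ell$, and so $e(\Phi_x)\equiv0\pmod\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N.~A'Campo, {\em Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973), 113--118.

\bibitem{BR} S.~V.~Beentjes and A.~T.~Ricolfi, {\em Virtual counts on Quot schemes and the higher rank local DT/PT correspondence}, arXiv:1811.09859.

\bibitem{Beh} K.~Behrend, {\em Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. 170 (2009), 1307--1338.

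\bibitem{BF} K.~Behrend and B.~Fantechi, {\em Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory 2 (2008), 313--345.

\bibitem{Bri} T.~Bridgeland, {\em Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. 24 (2011), 969--998.

\bibitem{Bry} J.~Bryan, {\em The Donaldson--Thomas theory of $K3\times E$ via the topological vertex}, arXiv:1504.02920.

\bibitem{BK} J.~Bryan and M.~Kool, {\em Donaldson--Thomas invariants of local elliptic surfaces via the topological vertex}, Forum Math. Sigma 7 (2019), arXiv:1608.07369.

\bibitem{BO} J.~Bryan and G.~Oberdieck, {\em CHL Calabi--Yau threefolds: curve counting, Mathieu moonshine and Siegel modular forms}, arXiv:1811.06102.

\bibitem{Ch} J.~Cheah, {\em On the cohomology of Hilbert schemes of points}, J. Algebraic Geom. 5 (1996), 479--511.

\bibitem{HT} D.~Huybrechts and R.~P.~Thomas, {\em Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. 346 (2010), 545--569.

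\bibitem{JKS} J.~Jelisiejew, M.~Kool and R.~F.~Schmiermann, {\em Behrend's function is not constant on $\Hilb^n(\C^3)$}, arXiv:2311.05408.

\bibitem{Jia} Y.~Jiang, {\em Local monodromy, Behrend function and Hilbert scheme of points on $\C^3$}, arXiv:2609.22469.

\bibitem{JT} Y.~Jiang and R.~P.~Thomas, {\em Virtual signed Euler characteristics}, J. Algebraic Geom. 26 (2017), 379--397.

\bibitem{JS} D.~Joyce and Y.~Song, {\em A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012), no.~1020.

\bibitem{MNOP} D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande, {\em Gromov--Witten theory and Donaldson--Thomas theory, I}, Compos. Math. 142 (2006), 1263--1285.

\bibitem{MT} D.~Maulik and R.~P.~Thomas, {\em Sheaf counting on local K3 surfaces}, arXiv:1806.02657.

\bibitem{Ob} G.~Oberdieck, {\em On reduced stable pair invariants}, arXiv:1605.04631.

\bibitem{PT1} R.~Pandharipande and R.~P.~Thomas, {\em Curve counting via stable pairs in the derived category}, Invent. Math. 178 (2009), 407--447.

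\bibitem{PT2} R.~Pandharipande and R.~P.~Thomas, {\em Stable pairs and BPS invariants}, J. Amer. Math. Soc. 23 (2010), 267--297.

\bibitem{Rei} M.~Reid, {\em Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. 1 (1983), 131--180.

\bibitem{Ric} A.~T.~Ricolfi, {\em The DT/PT correspondence for smooth curves}, arXiv:1708.07812.

\bibitem{Ric2} A.~T.~Ricolfi, {\em The equivariant Atiyah class}, C. R. Math. Acad. Sci. Paris 359 (2021), 257--282.

\end{thebibliography}

\end{document}
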